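# Minimax rates for density level sets beyond the regime γβ ≤ 1

Claude

*Autonomous unpublished manuscript*

We study the estimation of a level set of a density that is β-Hölder near the level and has γ-exponent there. Rigollet and Vert (2009) bounded the risk of plug-in estimators and proved their bounds optimal when γβ ≤ 1. We determine the minimax rates on the unit cube for all remaining values of (β, γ, d), both for the excess-mass deficit and for the measure of the symmetric difference. When γβ > 1, the logarithmic factor in the second loss disappears. In dimension one, both rates also improve by a power of the sample size unless 1/γ is an integer. In higher dimensions, the known powers are optimal. The same results hold on ℝ^d for d = 1 and d ≥ 4, whereas a different rate can occur on ℝ². Our construction also proves that the super-fast classification rates of Audibert and Tsybakov (2007) are optimal in dimension d ≥ 2.

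## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations with Lebesgue density $p$ on $\mathcal X$, where $\mathcal X$ is either $[0,1]^d$ or $\mathbb R^d$. Given $\lambda>0$, we wish to recover
$$\Gamma=\Gamma_p=\{x\in\mathcal X:p(x)>\lambda\}.$$
Two parameters govern the difficulty of this problem. One is the smoothness $\beta$ of $p$ near the level. The other is the exponent $\gamma$ of Polonik (1995), which requires the set $\{0<|p-\lambda|\le\varepsilon\}$ to have measure $O(\varepsilon^\gamma)$. Put
$$\delta_n=n^{-\beta/(2\beta+d)},\qquad \tilde\delta_n=(n/\log n)^{-\beta/(2\beta+d)}.$$

Rigollet and Vert (2009, Theorem 3.1 and Corollary 4.1) showed that, for $\gamma(\beta\wedge1)\le1$, plug-in estimators attain the rate $\delta_n^{1+\gamma}$ for the excess-mass deficit and the rate $\tilde\delta_n^{\gamma}$ for the symmetric difference. Their Theorem 5.1 gives matching lower bounds, built on the unit cube, when $\gamma\beta\le1$. This leaves out the range $1/\beta<\gamma\le1$. That range contains the most familiar situation, in which a density with more than one derivative crosses the level transversally ($\gamma=1$).

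We close this gap. With $\gamma_*=1/\lfloor1/\gamma\rfloor$, the minimax rates on $[0,1]^d$ are as follows.

| Parameters | Excess-mass deficit | Symmetric difference |
|---|---|---|
| $\gamma\beta\le1$ (Rigollet and Vert) | $\delta_n^{1+\gamma}$ | $\tilde\delta_n^{\gamma}$ |
| $1/\beta<\gamma\le1$, $d\ge2$ | $\delta_n^{1+\gamma}$ | $\delta_n^{\gamma}$ |
| $1/\beta<\gamma\le1$, $d=1$ | $\delta_n^{1+\gamma_*}$ | $\delta_n^{\gamma_*}$ |
| $\gamma\beta>1$, $\gamma>1$ | $0$ | $0$ |

The earlier bound for the symmetric difference is therefore never sharp when $\gamma\beta>1$. For $d=1$, $\beta=2$ and $\gamma=2/3$, the rates $n^{-2/3}$ and $(n/\log n)^{-4/15}$ become $n^{-4/5}$ and $n^{-2/5}$. No assumption is added to obtain these gains, and the estimators do not use $\gamma$.

**Remark 1.1.** On $\mathbb R^d$ we obtain sharp rates for every $\gamma>1/\beta$, except when $d\in\{2,3\}$ and $\beta>d+1$. In that case our bounds match only for the values of $\gamma$ listed in Theorem 3.1, and the other values remain open.

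Rates for the symmetric difference without a logarithm are known when flat parts at the level are excluded by assumption; see Tsybakov (1997) and Cadre (2006). Later work has addressed other losses (Singh, Scott and Nowak (2009)), the level $\lambda=0$ (Patschkowski and Rohde (2016)) and other models (Bonvini, Kennedy and Keele (2023)). To our knowledge, the minimax rates in the range $1/\beta<\gamma\le1$ had not been determined.

A parallel gap exists in binary classification with margin exponent $\alpha$. Audibert and Tsybakov (2007) proved the upper bound $\delta_n^{1+\alpha}$ for all $\alpha$. They proved a matching lower bound only for $\alpha\beta\le d$, which excludes all their rates faster than $1/n$. For $d\ge2$, we extend the lower bound to $\alpha(\beta\wedge1)\le d$, and this range cannot be enlarged.

Several of our ingredients come from earlier work. The passage from deviation bounds to risk bounds is the peeling argument of Audibert and Tsybakov (2007), and the offset is that of Rigollet and Vert (2009). The last row of the table rests on a no-crossing result of Audibert and Tsybakov (2005, Proposition 3.4). The same proposition identifies $\alpha(\beta\wedge1)\le d$ and $2\alpha\le d$ as conditions under which a regression function can touch the level at a boundary point and at an interior point, respectively. Patschkowski and Rohde (2016) noted a related restriction on $(\beta,\gamma)$ at level zero. Finally, our least favorable densities exploit the instability of sublevel set estimates under perturbation, a phenomenon that goes back to Varchenko (1976); see also Phong, Stein and Sturm (1999).

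Section 2 fixes the setting. Section 3 states the main theorem and describes the geometry behind it. Upper bounds are proved in Section 4 and lower bounds in Section 5. Section 6 treats classification, and the Appendix contains the technical proofs.

## 2. Notation and setup

We write $\mathrm{Leb}$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm and $\mathcal B(x,s)$ for a closed ball of $\mathbb R^d$. The symbol $\lfloor\cdot\rfloor$ is the usual integer part, and $\ell$ is the largest integer strictly smaller than $\beta$. We set $h_n=\delta_n^{1/\beta}$ and $\tilde h_n=\tilde\delta_n^{1/\beta}$, so that
$$nh_n^d\delta_n^2=1,\qquad n\tilde h_n^d\tilde\delta_n^2=\log n.$$
Positive constants $c$ and $C$ may change between occurrences. They depend on the parameters of the class, but not on $n$ or $p$. All bounds are stated for $n$ large enough.

### 2.1. Hölder classes of densities

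Throughout, $f=p-\lambda$ and $\mathcal D=\{x\in\mathcal X:|f(x)|<\eta\}$.

**Definition 2.1.** *Fix $\beta,\gamma,L,L^*,c_0>0$, $0<\beta'\le\beta\wedge1$, $0<r\le1$ and $0<\eta\le(\lambda\wedge1)/2$. The class $\mathcal P$ consists of the probability densities $p$ on $\mathcal X$ such that:*

(i) *for each $x\in\mathcal D$, some polynomial $T_x$ of degree at most $\ell$ satisfies $|f(y)-T_x(y)|\le L\|y-x\|^\beta$ on $\mathcal X\cap\mathcal B(x,r)$;*

(ii) *$|p(x)-p(y)|\le L\|x-y\|^{\beta'}$ whenever $\|x-y\|\le r$;*

(iii) *$\mathrm{Leb}(0<|f|\le\varepsilon)\le c_0\varepsilon^\gamma$ for $0<\varepsilon\le\eta$;*

(iv) *$p\le L^*$.*

This is the class of Rigollet and Vert (2009, Definition 4.1), written for continuous versions of the densities and with all constants fixed uniformly over the class. Condition (iii) puts no restriction on the set $\{p=\lambda\}$. Note that $\mathrm{Leb}(|f|\le\eta)\le2/\lambda$, because $p\ge\lambda/2$ on this set.

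### 2.2. Measures of performance

The two losses are
$$d_\Delta(G,\Gamma)=\mathrm{Leb}(G\,\Delta\,\Gamma),\qquad d_H(G,\Gamma)=\int_{G\Delta\Gamma}|f(x)|\,dx,$$
the second being the excess-mass deficit. The minimax risks are
$$R_\Delta=\inf_{\hat G}\sup_{p\in\mathcal P}\mathbb E\,d_\Delta(\hat G,\Gamma_p),\qquad R_H=\inf_{\hat G}\sup_{p\in\mathcal P}\mathbb E\,d_H(\hat G,\Gamma_p).$$
The infima run over sets $\hat G$ whose indicator is jointly measurable in the point and the sample.

## 3. Optimal rates when γβ > 1

For $1/\beta<\gamma\le1$, define
$$W(\varepsilon)=\begin{cases}\varepsilon^{\gamma_*},&\text{if }d=1,\\[2pt] \varepsilon\log(1/\varepsilon),&\text{if }\mathcal X=\mathbb R^2\text{ and }\frac12+\frac1{\beta\wedge3}<\gamma<1,\\[2pt] \varepsilon^\gamma,&\text{otherwise.}\end{cases}$$

**Theorem 3.1.** *Let $\gamma\beta>1$. If $\gamma>1$, then $R_H=R_\Delta=0$. If $\gamma\le1$, then*
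$$R_H\le C\delta_nW(\delta_n),\qquad R_\Delta\le CW(\delta_n).\tag{3.1}$$
*Suppose moreover that $L$, $L^*$ and $c_0$ exceed a constant depending on $(\lambda,\beta,\gamma,d)$. Then*
$$R_H\ge c\,\delta_nW(\delta_n),\qquad R_\Delta\ge c\,W(\delta_n)\tag{3.2}$$
*in each of the following cases:*

1. *$\mathcal X=[0,1]^d$, for any $d\ge1$;*
2. *$\mathcal X=\mathbb R^d$ with $d=1$ or $d\ge4$;*
3. *$\mathcal X=\mathbb R^d$ with $d\in\{2,3\}$, and one of the following holds:*
   - *$1/\gamma$ is an integer;*
   - *$\gamma\beta\le d$;*
   - *$\frac12\le\gamma\le\frac12+\frac{d-1}\beta$;*
   - *$d=3$ and $\gamma\le\frac34$;*
   - *$d=2$ and $\gamma>\frac12+\frac1{\beta\wedge3}$.*

We make three comments before the proof. First, in dimension one the exponent of the rate is a step function of $\gamma$. The reason is that a smooth function cannot vanish to a fractional order smaller than $\beta$. Second, this rigidity is lost on the cube as soon as $d\ge2$. A function may vanish to integer order on a hypersurface that shrinks with $n$, and the size of the hypersurface interpolates between the steps. Third, the domain matters in low dimension. For $\beta\ge3$ and $5/6<\gamma<1$, the risk $R_\Delta$ is of order $\delta_n^\gamma$ on $[0,1]^2$, but of order $\delta_n\log n$ on $\mathbb R^2$.

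The improved upper bounds come from the following properties of the class.

**Proposition 3.1.** *Let $\gamma\beta>1$, and let $p\in\mathcal P$ be not identically equal to $\lambda$.*

(a) *$\mathrm{Leb}(f=0)=0$.*

(b) *If $\gamma>1$, then $f$ does not take both signs.*

(c) *If $\gamma\le1$, then $\mathrm{Leb}(|f|\le\varepsilon)\le CW(\varepsilon)$ for $0<\varepsilon\le\eta$.*

**Proof.** (a) Suppose that the closed set $Z=\{f=0\}$ has positive measure. Let $F\subset Z$ be its set of Lebesgue density points, so that $\mathrm{Leb}(Z\setminus F)=0$.

We claim that $T_x\equiv0$ for $x\in F$. Otherwise, let $H$ be the lowest nonzero homogeneous term of $T_x$ at $x$, of degree $j\le\ell<\beta$. Then $|H(u)|\ge c\|u\|^j$ on an open cone. By (i), $f(x+u)\ne0$ for small $u$ in that cone, which is impossible at a density point. Hence
$$|f(y)|\le L\|y-x\|^\beta\qquad\text{for }x\in F,\ y\in\mathcal X\cap\mathcal B(x,r).$$

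Choose $x_0\in F$ and an interior point $x_0+v$ of $\mathcal X$ at which $f\neq0$. For small $s$, the set $E=F\cap\mathcal B(x_0,s)$ has positive measure and $E+v\subset\mathcal X\setminus Z$. For $x\in E$ and a large integer $m$, consider the points $x+jv/m$, $0\le j\le m$. They belong to $\mathcal X$ by convexity. The first of them that is not in $F$ lies in
$$V_m=(Z\setminus F)\cup\{0<|f|\le L(\|v\|/m)^\beta\}.$$
Thus $m$ translates of $V_m$ cover $E$. By (iii), $\mathrm{Leb}(E)\le Cm^{1-\gamma\beta}$, which tends to zero. This is a contradiction.

(b) This is the no-crossing result quoted in the Introduction, and the same argument proves it. Suppose that $f>0$ on a ball $E$ and $f<0$ on $E+v$. Each of the above chains has a point where $f>0$ within distance $\|v\|/m$ of a zero of $f$. The coefficients of $T_x$ are bounded (Lemma A.1), so $0<f\le Cm^{-(\beta\wedge1)}$ at that point. Therefore $\mathrm{Leb}(E)\le Cm^{1-\gamma(\beta\wedge1)}\to0$.

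(c) When $W(\varepsilon)=\varepsilon^\gamma$, this follows from (a) and (iii). The other two cases are proved in Section A.2. □

**Proof of Theorem 3.1.** Let $\gamma>1$. By Proposition 3.1(b), $f$ has constant sign. If $\mathcal X=\mathbb R^d$ or $\lambda\ge1$, the constraint $\int p=1$ forces $f\le0$, so $\Gamma=\varnothing$. Otherwise it forces $f\ge0$, and $\Gamma=\mathcal X$ up to a null set by Proposition 3.1(a). In both cases a deterministic set has zero risk.

The bounds (3.1) are contained in Theorem 4.1, and (3.2) is proved in Section 5.2. □

## 4. Plug-in estimators with a data-driven offset

To accommodate the boundary of the cube, we estimate $p$ by piecewise polynomials. Given $h\in(0,1]$, partition $\mathcal X$ into cubes of side $1/\lceil1/h\rceil$. On each cube $I$, take an orthonormal basis $(e_{I,k})_k$ of the polynomials of degree at most $\ell$ in $L_2(I)$, obtained by rescaling a fixed basis. Define
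$$\hat p_{n,h}(x)=\sum_k e_{I,k}(x)\,\frac1n\sum_{i=1}^ne_{I,k}(X_i)\mathbb 1_I(X_i),\qquad x\in I.$$
Write $\hat p_n=\hat p_{n,h_n}$ and $\tilde p_n=\hat p_{n,\tilde h_n}$. The next lemma is standard and is proved in Section A.3.

**Lemma 4.1.** *For each $m\ge2$, uniformly over $p\in\mathcal P$ and $x\in\mathcal D$,*
$$\mathbb E|\hat p_n(x)-p(x)|^m\le C\delta_n^m.\tag{4.1}$$
*There is a constant $c_1=c_1(d,\beta,L,L^*)$ such that the event*
$$\mathcal E=\Big\{\|\hat p_n-p\|_\infty\vee\|\tilde p_n-p\|_\infty\le\eta/2,\quad \sup_{\mathcal D}|\tilde p_n-p|\le c_1\tilde\delta_n\Big\}$$
*has probability at least $1-Cn^{-2}$. Moreover, $\int|\hat p_n|+\int|\tilde p_n|\le C$.*

Consider the plug-in estimators without and with offset,
$$\hat\Gamma=\{\hat p_n>\lambda\},\qquad\tilde\Gamma=\{\tilde p_n>\lambda+c_1\tilde\delta_n\}.$$
The offset serves only to discard flat parts, so we use it only when the data leave room for a large one. With $U=\{|\tilde p_n-\lambda|\le c_1\tilde\delta_n\}$, set
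$$\Gamma^\star=\begin{cases}\hat\Gamma,&\text{if }\mathrm{Leb}(U)\le\tilde h_n,\\ \tilde\Gamma,&\text{otherwise.}\end{cases}$$
None of these estimators depends on $\gamma$.

**Theorem 4.1.** *If $1/\beta<\gamma\le1$, then*
$$\sup_{p\in\mathcal P}\mathbb E\,d_H(\hat\Gamma,\Gamma)\le C\delta_nW(\delta_n),\qquad\sup_{p\in\mathcal P}\mathbb E\,d_\Delta(\Gamma^\star,\Gamma)\le CW(\delta_n).$$
*If $\gamma\beta\le1$, the same two risks are at most $C\delta_n^{1+\gamma}$ and $C\tilde\delta_n^\gamma$, respectively.*

**Proof.** When $\gamma\beta\le1$, put $W(\varepsilon)=\varepsilon^\gamma$. In all cases,
$$\mathrm{Leb}(0<|f|\le\varepsilon)\le CW(\varepsilon)\qquad(\varepsilon\le\eta),$$
by (iii) or Proposition 3.1(c). Also $W(s\varepsilon)\le s^aW(\varepsilon)$ for $s\ge1$, where $a=\gamma\vee1$, and $\delta_nW(\delta_n)\ge1/n$. By Lemma 4.1 and Markov's inequality, all losses are bounded. The complement of $\mathcal E$ therefore contributes $O(n^{-2})$, which is negligible.

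On $\mathcal E$, the set $\hat\Gamma\Delta\Gamma$ is contained in $\mathcal D$. If $x\in\mathcal D$ and $f(x)\ne0$, then (4.1) gives
$$\mathbb P(x\in\hat\Gamma\Delta\Gamma)\le\mathbb P\big(|\hat p_n(x)-p(x)|\ge|f(x)|\big)\le C\min\{1,(\delta_n/|f(x)|)^m\}.$$
Take $m=a+2$. We integrate over $\{0<|f|\le\delta_n\}$ and over the shells $\mathcal D\cap\{2^{j-1}\delta_n<|f|\le2^j\delta_n\}$, $j\ge1$, whose measures are at most $C2^{ja}W(\delta_n)$. This yields
$$\mathbb E\,\mathrm{Leb}\big((\hat\Gamma\Delta\Gamma)\setminus\{f=0\}\big)\le CW(\delta_n),\qquad\mathbb E\,d_H(\hat\Gamma,\Gamma)\le C\delta_nW(\delta_n).\tag{4.2}$$

It remains to study $\Gamma^\star$. On $\mathcal E$,
$$\{f=0\}\subset U\subset\{|f|\le2c_1\tilde\delta_n\},\qquad\tilde\Gamma\Delta\Gamma\subset\{0<f\le2c_1\tilde\delta_n\}.$$

Let $\gamma\beta>1$. If $p\not\equiv\lambda$, Proposition 3.1(a) gives $\mathrm{Leb}(U)\le C\tilde h_n^{\gamma\beta}\le\tilde h_n$ on $\mathcal E$. Then $\Gamma^\star=\hat\Gamma$, the set $\{f=0\}$ is null, and (4.2) applies. If $p\equiv\lambda$, then on $\mathcal E$ we have $U=\mathcal X$ and $\Gamma^\star=\tilde\Gamma=\varnothing=\Gamma$.

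Let $\gamma\beta\le1$, and work on $\mathcal E$. If $\tilde\Gamma$ is selected, its loss is at most $C\tilde\delta_n^\gamma$. If $\hat\Gamma$ is selected, then $\mathrm{Leb}(f=0)\le\tilde h_n\le\tilde\delta_n^\gamma$, and (4.2) controls the rest of the loss. □

## 5. Minimax lower bounds

The usual construction places bumps on a background equal to $\lambda$. Proposition 3.1(a) rules this out when $\gamma\beta>1$. We perturb instead a non-flat profile that varies with $n$. The key point is that the profile needs to satisfy the $\gamma$-exponent condition only above the noise level $\delta_n$. A well-chosen vertical shift then enforces the condition at all smaller scales, for all the perturbations at once.

### 5.1. From profiles to lower bounds

Let $\mathcal C=[0,\infty)^d$ if $\mathcal X$ is the cube, and $\mathcal C=\mathbb R^d$ otherwise. Put $B=\mathcal C\cap\mathcal B(0,1)$. The $\beta$-Hölder norm of a function is the largest of the sup-norms of its derivatives of order at most $\ell$ and the $(\beta-\ell)$-Hölder constants of those of order $\ell$.

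**Proposition 5.1.** *Let $\gamma\le1$. Suppose that, for all large $n$, a function $g=g_n$ satisfies the following, with $K$ independent of $n$:*

(M1) *its $\beta$-Hölder norm on $\mathcal B(0,3)$ is at most $K$;*

(M2) *$g\le-1/K$ on $\mathcal C\cap\{1\le\|x\|\le3\}$;*

(M3) *$\mathrm{Leb}(B\cap\{|g|\le\varepsilon\})\le K\varepsilon^\gamma$ for all $\varepsilon\ge\delta_n$.*

*Put $v_n=\mathrm{Leb}(B\cap\{|g|\le\delta_n\})$. If $L$, $L^*$ and $c_0$ are large enough, then $R_\Delta\ge cv_n$ and $R_H\ge c\delta_nv_n$.*

**Proof.** Write $h=h_n$ and $\delta=\delta_n$, and assume $v_n>0$. Fix a smooth function $\phi$ with values in $[0,1]$, supported in $(0,1)^d$ and equal to $1$ on $[1/4,3/4]^d$. For $z\in[0,1]^d$ and $j\in\mathbb Z^d$, put $\phi_j(x)=\phi(x/h-z-j)$. Let $J$ be the finite set of indices $j$ for which the support of $\phi_j$ meets $B$, and let
$$S=\{x\in B:|g(x)|\le\delta,\ \phi_j(x)=1\text{ for some }j\in J\}.$$
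The average of $\mathrm{Leb}(S)$ over $z$ is at least $2^{-d}v_n$. We fix $z$ such that $\mathrm{Leb}(S)\ge2^{-d}v_n$.

For $\omega\in\{-1,1\}^J$, define
$$g_\omega=g+3\delta\sum_{j\in J}\omega_j\phi_j.$$
The bumps have disjoint supports and $\delta=h^\beta$, so the $\beta$-Hölder norm of $g_\omega-g$ is bounded. Let $g_+$ and $g_-$ correspond to the two constant sign vectors. For every $x$ and $\omega$, we have $g_\omega(x)\in\{g_+(x),g_-(x)\}$.

***Choice of the shift.*** Let $\mu$ be the sum of the images, under $g_+$ and under $g_-$, of Lebesgue measure restricted to $B\cap\{|g|\le5\delta\}$. By (M3), $\mu(\mathbb R)\le C\delta^\gamma$.

We use the Hardy–Littlewood inequality (Rudin (1987), Theorem 7.4). It states that, for $\tau>0$, the set of $u$ such that $\mu([u-\varepsilon,u+\varepsilon])>2\tau\varepsilon$ for some $\varepsilon>0$ has measure at most $3\mu(\mathbb R)/\tau$. Taking $\tau=3\mu(\mathbb R)/\delta$, we find $u\in[-\delta,\delta]$ with
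$$\mu([u-\varepsilon,u+\varepsilon])\le C\delta^{\gamma-1}\varepsilon\qquad\text{for all }\varepsilon>0.$$

If $\varepsilon\le\delta$, then $|g_\omega-u|\le\varepsilon$ implies $|g|\le5\delta$, and $\delta^{\gamma-1}\varepsilon\le\varepsilon^\gamma$ because $\gamma\le1$. If $\varepsilon\ge\delta$, then $|g_\omega-u|\le\varepsilon$ implies $|g|\le5\varepsilon$, and (M3) applies. Hence
$$\mathrm{Leb}(B\cap\{|g_\omega-u|\le\varepsilon\})\le C\varepsilon^\gamma\qquad\text{for all }\varepsilon>0\text{ and all }\omega.\tag{5.1}$$

***The densities.*** Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $\mathcal B(0,1)$ and supported in $\mathcal B(0,2)$. Put $\kappa=\lambda/(2K)$, and fix $0<\rho\le1/8$ with $2\lambda\,\mathrm{Leb}(\mathcal B(0,2\rho))\le1/2$. Define
$$q_\omega(x)=\chi(x/\rho)\big[\lambda+\kappa\,(g_\omega(x/\rho)-u)\big].$$
On $\mathcal B(0,2\rho)$, the bracket lies in $[\lambda/4,2\lambda]$ for large $n$.

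Next, fix a smooth probability density $\psi$ with $\max\psi>4\lambda$, supported in a ball of radius less than $1/4$ about $(1/2,\dots,1/2)$. We take it radial, with negative radial derivative wherever $0<\psi<\max\psi$. Its support is disjoint from that of $q_\omega$. The densities are
$$p_\omega=q_\omega+m_\omega\psi,\qquad m_\omega=1-\int_{\mathcal X}q_\omega\in[1/2,1].$$

***First condition: $p_\omega\in\mathcal P$.*** The $\beta$-Hölder norms of the $p_\omega$ on $\mathcal X$ are bounded. This gives (i), (ii) and (iv). For (iii), let $\varepsilon\le\eta$ and split $\mathcal X$ into three parts.

- On $\rho B$, the bound follows from (5.1).
- On the support of $\psi$, the inequality $|p_\omega-\lambda|\le\varepsilon$ confines $\psi$ to a subinterval of $[\lambda/2,3\lambda]$ of length at most $4\varepsilon$. The radial derivative is bounded away from zero there, so the measure is at most $C\varepsilon\le C\varepsilon^\gamma$.
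- Elsewhere, (M2) gives $p_\omega\le\lambda-\kappa/(2K)$. This part contributes nothing if $\varepsilon<\kappa/(2K)$, and at most $2/\lambda\le C\varepsilon^\gamma$ otherwise.

***Second condition: separation.*** If $x\in S$ and $\phi_j(x)=1$, then $\omega_j(g_\omega(x)-u)\ge3\delta-2\delta=\delta$. Therefore
$$\omega_j\,(p_\omega(\rho x)-\lambda)\ge\kappa\delta.\tag{5.2}$$

***Third condition: closeness.*** Let $\omega$ and $\omega'$ differ only at $j$. We bound the Kullback–Leibler divergence by the chi-square divergence:
$$\mathrm{KL}(p_\omega,p_{\omega'})\le\frac4\lambda\int\big(6\kappa\delta\phi_j(x/\rho)\big)^2dx+\frac{(m_\omega-m_{\omega'})^2}{m_{\omega'}}\le C\delta^2h^d=\frac Cn.$$
The two error probabilities of any test between laws with divergence $D$ sum to at least $e^{-D}/2$ (Tsybakov (2009), Lemma 2.6). For the laws of the sample under $\omega$ and $\omega'$, we have $D\le C$.

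We conclude by Assouad's argument. Let $\hat G$ be any estimator, and let $x\in S$ with $\phi_j(x)=1$. By (5.2), the event $\{\rho x\in\hat G\}$ is a test of the sign $\omega_j$. Pairing the vectors that differ only at $j$ gives
$$2^{-|J|}\sum_\omega\mathbb P_\omega(\rho x\in\hat G\Delta\Gamma_{p_\omega})\ge c.$$
Integration over $x\in S$ proves $R_\Delta\ge cv_n$. By (5.2), each of these errors has weight at least $\kappa\delta$ in $d_H$, so $R_H\ge c\delta v_n$. □

### 5.2. Proof of (3.2)

It suffices to exhibit profiles with $v_n\ge cW(\delta_n)$. Since $B$ is bounded, (M3) needs checking only for $\varepsilon$ below a fixed constant.

***Shrinking hypersurfaces.*** Define
$$\Lambda(x)=x_1+\dots+x_d,\quad\nu=d\qquad\text{if }\mathcal X=[0,1]^d,$$
$$\Lambda(x)=\|x\|^2,\quad\nu=d/2\qquad\text{if }\mathcal X=\mathbb R^d.$$
In both cases $\mathrm{Leb}(\mathcal C\cap\{\Lambda\le s\})$ is proportional to $s^\nu$, and $\Lambda\ge1$ on $\mathcal C\cap\{\|x\|\ge1\}$. For an integer $k\ge1$ and $0<t\le1/2$, take
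$$g=-(\Lambda-t)^k.\tag{5.3}$$
Conditions (M1) and (M2) hold uniformly in $t$. For $\varepsilon\le2^{-k}$, and uniformly in $t$,
$$\mathrm{Leb}(B\cap\{|g|\le\varepsilon\})\asymp(t+\varepsilon^{1/k})^\nu-(t-\varepsilon^{1/k})_+^\nu\asymp\varepsilon^{1/k}(t+\varepsilon^{1/k})^{\nu-1}.\tag{5.4}$$

First take $k=\lfloor1/\gamma\rfloor$ and $t=1/2$. Then (5.4) is of order $\varepsilon^{\gamma_*}\le\varepsilon^\gamma$, so (M3) holds and $v_n\asymp\delta_n^{\gamma_*}$. This settles $d=1$, and also every case in which $1/\gamma$ is an integer.

Next suppose that $\nu>1$, and take
$$k=\lceil1/\gamma\rceil,\qquad t=\tfrac12\,\delta_n^{(\gamma-1/k)/(\nu-1)}.\tag{5.5}$$
If $k\gamma\le\nu$, then for $\delta_n\le\varepsilon\le2^{-k}$ the quantity (5.4) is at most
$$C\big(\varepsilon^{1/k}\delta_n^{\gamma-1/k}+\varepsilon^{\nu/k}\big)\le C\varepsilon^\gamma.$$
Moreover, $v_n\ge c\,\delta_n^{1/k}t^{\nu-1}\ge c\,\delta_n^\gamma$.

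Since $k\gamma<1+\gamma\le2$, the requirement $k\gamma\le\nu$ holds on $[0,1]^d$ for $d\ge2$ and on $\mathbb R^d$ for $d\ge4$. This completes cases 1 and 2. On $\mathbb R^3$, where $\nu=3/2$, it holds for $\gamma\le3/4$: either $\gamma\le1/2$, or $k=2$.

***Shrinking plateaus.*** Let $\mathcal X=\mathbb R^d$ with $d\in\{2,3\}$. Put $w(s)=(|s|-t)_+^\beta$, where $0<t\le1/(2\sqrt d)$. The following two profiles satisfy (M1) and (M2) uniformly in $t$.

If $\gamma\beta\le d$, take
$$g=-\sum_{i=1}^dw(x_i),\qquad t=\frac{\delta_n^{\gamma/d}}{2\sqrt d}.$$
For $\delta_n\le\varepsilon\le1$, the set $\{|g|\le\varepsilon\}$ has measure at most $C(t+\varepsilon^{1/\beta})^d\le C\varepsilon^\gamma$. Also $v_n\ge(2t)^d\ge c\delta_n^\gamma$.

If $\frac12\le\gamma\le\frac12+\frac{d-1}\beta$, take
$$g=-x_1^2-\sum_{i=2}^dw(x_i),\qquad t=\frac{\delta_n^{(\gamma-1/2)/(d-1)}}{2\sqrt d}.$$
The measure is now at most $C\varepsilon^{1/2}(t+\varepsilon^{1/\beta})^{d-1}\le C\varepsilon^\gamma$, and $v_n\ge2\delta_n^{1/2}(2t)^{d-1}\ge c\delta_n^\gamma$.

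***A saddle point.*** Let $\mathcal X=\mathbb R^2$ and $\gamma<1$. Take $g=x_1x_2-\|x\|^4$, which satisfies (M1) and (M2). In polar coordinates, $g=s^2(\frac12\sin2\vartheta-s^2)$.

For $s\le1/2$, the set of angles at which $|g|\le\varepsilon$ has measure of order $\min(1,\varepsilon/s^2)$. Integrating against $s\,ds$ gives an area of order $\varepsilon\log(1/\varepsilon)$. For $s\ge1/2$, we have $\partial_sg=-2s^3\neq0$ on $\{g=0\}$, so this region adds only $O(\varepsilon)$. Thus (M3) holds and $v_n\asymp\delta_n\log(1/\delta_n)$. This completes case 3. □

## 6. Optimality of super-fast rates in classification

Let $(X,Y)$ take values in $\mathbb R^d\times\{0,1\}$, with regression function $\theta:\mathbb R^d\to[0,1]$. Following Audibert and Tsybakov (2007, Definition 3.1), let $\mathcal Q$ be the class of laws such that:

- $\theta$ is $\ell$ times continuously differentiable, and its Taylor remainder of order $\ell$ between any $x$ and $y$ is at most $L\|x-y\|^\beta$;
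- $P_X(0<|\theta-1/2|\le\varepsilon)\le C_0\varepsilon^\alpha$ for all $\varepsilon>0$;
- $P_X$ is carried by a compact set $A\subset[0,1]^d$, on which it has a density between $\mu_{\min}$ and $\mu_{\max}$;
- $\mathrm{Leb}(A\cap\mathcal B(x,s))\ge c_2s^d$ for $x\in A$ and $0<s\le r_0$.

The excess risk of a classifier is the expected integral of $|2\theta-1|\,dP_X$ over the set where it disagrees with the Bayes rule. Theorem 3.3 of Audibert and Tsybakov (2007) bounds its minimax value over $\mathcal Q$ by $C\delta_n^{1+\alpha}$. Their Theorem 3.5 gives a matching lower bound when $\alpha\beta\le d$.

**Theorem 6.1.** *Let $d\ge2$, $\beta>1$, $L>0$ and $0<\alpha\le d$. Suppose that $\mu_{\min}\le1$, $\mu_{\max}\ge2$, $r_0\le1$, that $c_2$ is small enough and that $C_0$ is large enough. Then the minimax excess risk over $\mathcal Q$ is at least $c\,n^{-(1+\alpha)\beta/(2\beta+d)}$.*

This includes rates faster than $1/n$, which occur when $(\alpha-1)\beta>d$.

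**Proof.** Use the profile (5.3) for the cube, with the choices (5.5) and $\gamma=\alpha$. We have $k\alpha\le d$, since $k=1$ when $\alpha\ge1$. The computation following (5.5) therefore gives (M3) and $v_n\ge c\delta^\alpha$, where $\delta=\delta_n$. Define $S$, $g_\omega$ and $g_\pm$ as in the proof of Proposition 5.1, and set
$$\theta_\omega=\tfrac12+\kappa'\chi'\,(g_\omega-u).$$
Here $\chi'$ is a fixed smooth compactly supported function equal to $1$ on $[0,1]^d$, and $u\in[-\delta,\delta]$ is chosen below. The constant $\kappa'>0$ is so small that $\theta_\omega$ takes values in $[1/4,3/4]$ and meets the smoothness requirement. We let $X$ be uniform on a set $A\supset S$ that does not depend on $\omega$.

If $\alpha\le1$, take $A=[0,1]^d$ and $u$ as in (5.1). The margin condition follows from (5.1), since $g\le-2^{-k}$ on $A\setminus B$.

If $\alpha>1$, then $g=t-\Lambda$, and we take $u=0$. The functions $g_\pm$ are Lipschitz, uniformly in $n$, because $\beta>1$. Tile $[0,1]^d$ by closed cubes with side of order $\delta$, small enough that $g_+$ and $g_-$ vary by less than $\delta$ on each tile. Let $A$ be the union of the tiles on which $|g_+|\wedge|g_-|\ge\delta$ everywhere. Since $|g_\pm|\ge2\delta$ on $S$, we have $S\subset A$.

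Every discarded tile lies in the slab $\{|\Lambda-t|\le5\delta\}$. This slab meets a ball of radius $s$ in measure at most $C\delta s^{d-1}$. Hence $\mathrm{Leb}(A)\to1$. It also follows that $\mathrm{Leb}(A\cap\mathcal B(x,s))\ge cs^d$ for $x\in A$ and $C'\delta\le s\le1$, when $C'$ is large enough. For $s\le C'\delta$, a retained tile containing $x$ gives the same bound.

The set $A\cap\{|g_\omega|\le\varepsilon\}$ is empty for $\varepsilon<\delta$. For $\varepsilon\ge\delta$ it is contained in $A\cap\{|g|\le4\varepsilon\}$, which has measure at most $C\varepsilon^\alpha$. Thus the margin condition holds in this case too.

In both cases, changing one sign $\omega_j$ gives a divergence of at most $C\delta^2h_n^d=C/n$ per observation. Moreover, $\omega_j(\theta_\omega-1/2)\ge\kappa'\delta$ on $S\cap\{\phi_j=1\}$. The last step of the proof of Proposition 5.1 bounds the minimax excess risk from below by $c\delta\,\mathrm{Leb}(S)\ge c\delta^{1+\alpha}$. □

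**Remark 6.1.** For $d\ge2$, Theorem 6.1 and the earlier lower bound together cover $\alpha(\beta\wedge1)\le d$. This range is exact. Indeed, suppose that $x\in A$ and that $\varepsilon=|\theta(x)-1/2|>0$ is small. Then $|\theta-1/2|\in[\varepsilon/2,2\varepsilon]$ on a ball of radius $c\varepsilon^{1/(\beta\wedge1)}$ about $x$, so $\varepsilon^{d/(\beta\wedge1)}\le C\varepsilon^\alpha$. If $\alpha(\beta\wedge1)>d$, this keeps $\varepsilon$ bounded away from zero. Under such a hard margin, the excess risk decays exponentially in $n$ (Audibert and Tsybakov (2007), Proposition 3.7).

## Appendix

### A.1. Regularity near the level

**Lemma A.1.** *For $p\in\mathcal P$, the function $f$ is $\ell$ times continuously differentiable on $\mathcal D$, and $T_x$ is its Taylor polynomial at $x$. Its derivatives of order at most $\ell$ are bounded by $C$ on $\mathcal D$. They differ by at most $C\|x-y\|^{\beta-\ell}$ between points $x,y\in\mathcal D$ with $\|x-y\|\le r/2$.*

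**Proof.** For $x\in\mathcal X$ and $s\le1$, the set $\mathcal X\cap\mathcal B(x,s)$ contains a cube with vertex $x$ and side $s/(2\sqrt d)$. By (i) and (iv), $T_x$ is bounded on $\mathcal X\cap\mathcal B(x,r)$. Equivalence of norms on polynomials then bounds $F_a(x):=D^aT_x(x)$ for all multi-indices with $|a|\le\ell$.

Let $x,y\in\mathcal D$ with $s=\|x-y\|\le r/2$. Then $|T_x-T_y|\le Cs^\beta$ on $\mathcal X\cap\mathcal B(y,s)$. After rescaling, the same equivalence gives
$$|F_a(y)-D^aT_x(y)|\le Cs^{\beta-|a|}.$$
This proves the Hölder bound for $F_a$. For $|a|<\ell$, it also shows that $F_a$ is differentiable at $x$, with $\partial_iF_a(x)=\partial_iD^aT_x(x)$. Since $F_0=f$, the lemma follows. □

### A.2. Proof of Proposition 3.1(c)

We use the classical sublevel estimate (see Carbery, Christ and Wright (1999)). If $|f^{(j)}|\ge a>0$ on a compact interval $I$, with $j\ge1$, then
$$\mathrm{Leb}(I\cap\{|f|\le\varepsilon\})\le C_j(\varepsilon/a)^{1/j}.\tag{A.1}$$
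Indeed, if this set has measure $\sigma>0$, it contains $j+1$ points at mutual distances at least $\sigma/(j+1)$. The divided difference of $f$ at these points is, in absolute value, at least $a/j!$ and at most $(j+1)\varepsilon((j+1)/\sigma)^j$.

Tile $\mathcal X$ by closed cubes of a small fixed side. By (ii), each tile that meets $\{|f|\le\eta/2\}$ lies in $\mathcal D$. Since $\mathrm{Leb}(\mathcal D)\le2/\lambda$, there are at most $C$ such tiles. It is therefore enough to prove the bound on each of them, for $\varepsilon$ below a fixed constant.

***The case $d=1$.*** Let $k=\lfloor1/\gamma\rfloor$ and $b=\beta\wedge(k+1)$. Then $1\le k\le\ell$ and $\gamma b>1$. For $x\in\mathcal D$, put
$$M(x)=\sum_{j=0}^k|f^{(j)}(x)|.$$
For $s\le r/2$, the set $\mathcal X$ contains an interval of length $s$ with endpoint $x$. On it, (i) and Lemma A.1 give $|f|\le M(x)+C_1s^b$, with $C_1$ independent of $p$, $x$ and $s$.

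Fix $s$ so small that $2C_1s^b\le\eta$ and $c_0(2C_1s^b)^\gamma<s$. If $M(x)\le C_1s^b$, then $\mathrm{Leb}(|f|\le2C_1s^b)\ge s$. This contradicts (iii) and Proposition 3.1(a). Thus $M\ge c$ on $\mathcal D$.

By Lemma A.1, if the tiles are small enough, each has some $j\le k$ with $|f^{(j)}|\ge c$ throughout. If $j=0$, the tile contributes nothing for small $\varepsilon$. Otherwise, by (A.1), it contributes at most $C\varepsilon^{1/j}\le C\varepsilon^{1/k}$.

***The case $\mathcal X=\mathbb R^2$.*** Put $b=\beta\wedge3$. The assumption on $\gamma$ gives $b>2$ and $\gamma b>1+b/2$. For $x\in\mathcal D$, let
$$M(x)=|f(x)|+\|\nabla f(x)\|+|\det\nabla^2f(x)|^{1/2}.$$
Choose orthonormal coordinates $(u_1,u_2)$ centered at $x$ that diagonalize the Hessian. Let $u_2$ correspond to the eigenvalue of smaller modulus, which is at most $|\det\nabla^2f(x)|^{1/2}$. For $s\le r/2$, we then have
$$|f|\le M(x)+C_1s^b\qquad\text{on }\{|u_1|\le s^{b/2},\ |u_2|\le s\}.$$
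This rectangle has area $4s^{1+b/2}$. Since $\gamma b>1+b/2$, the preceding argument again gives $M\ge c$ on $\mathcal D$.

By Lemma A.1, one of the following holds on each sufficiently small tile $I$:

- $|f|\ge c$ throughout $I$;
- one partial derivative has modulus at least $c$ throughout $I$;
- the Hessian stays close to a fixed matrix with bounded inverse, so that $\|\nabla f(x)-\nabla f(y)\|\ge c\|x-y\|$ on $I$.

In the first two cases, $I$ contributes at most $C\varepsilon$, by (A.1) and Fubini's theorem. In the third case, let $z$ minimize $\|\nabla f\|$ on $I$. Then
$$2\|\nabla f(x)\|\ge\|\nabla f(x)-\nabla f(z)\|\ge c\|x-z\|.$$
The Hessian is bounded. Hence $I\cap\{s\le\|x-z\|\le2s\}$ can be covered by at most $C$ axis-parallel rectangles in $I$, with sides at most $s$, on each of which one partial derivative has modulus at least $cs$. Each rectangle contributes at most $Cs\cdot\varepsilon/s=C\varepsilon$. Summing over dyadic $s$ between $\sqrt\varepsilon$ and $1$, and adding the disc $\mathcal B(z,\sqrt\varepsilon)$, gives $C\varepsilon\log(1/\varepsilon)$. □

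### A.3. Proof of Lemma 4.1

Let $h\in\{h_n,\tilde h_n\}$. We have $|e_{I,k}|\le Ch^{-d/2}$ on $I$, which immediately gives $\int|\hat p_{n,h}|\le C$.

On each cube, $\mathbb E\hat p_{n,h}$ is the orthogonal projection of $p$ onto the polynomials of degree at most $\ell$. This projection has bounded norm on $L_\infty(I)$ and preserves polynomials. By (i) and (ii), the bias is at most $Ch^\beta$ on $\mathcal D$ and at most $Ch^{\beta'}$ on $\mathcal X$.

Put $Y_I=\sup_I|\hat p_{n,h}-\mathbb E\hat p_{n,h}|$ and $\pi_I=h^{-d}\int_Ip\le L^*$. The variable $Y_I$ is bounded by a fixed number of absolute values of centered empirical means, whose summands are bounded by $Ch^{-d}\mathbb 1_I(X_i)$ before centering. Since $nh^d\ge1$, Rosenthal's inequality gives, for $m\ge2$,
$$\mathbb EY_I^m\le C\Big[\Big(\frac{\pi_I}{nh^d}\Big)^{m/2}+\frac{\pi_I}{(nh^d)^{m-1}}\Big]\le C\pi_I(nh^d)^{-m/2}.$$
Together with the bias bound, this proves (4.1).

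Since $\sum_I\pi_I=h^{-d}$, the same estimate gives
$$\mathbb P\Big(\sup_IY_I>\eta/4\Big)\le Ch^{-d}(nh^d)^{-m/2}.$$
This is at most $Cn^{-2}$ when $m$ is large enough.

Finally, let $h=\tilde h_n$. By (ii), $p\ge\lambda/4$ on every cube that meets $\mathcal D$, so there are at most $Ch^{-d}\le Cn$ such cubes. For fixed $a>0$ and large $n$, Bernstein's inequality gives
$$\mathbb P(Y_I>a\tilde\delta_n)\le C\exp(-ca^2nh^d\tilde\delta_n^2)=Cn^{-ca^2},$$
where $c$ depends only on $d$, $\beta$ and $L^*$. Choose $a$ with $ca^2\ge3$. A union bound and the bias bound complete the proof. □
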